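\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{conjecture}[subsection]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\VV}{\mathbb V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\bT}{\mathbf T}
\newcommand{\cC}{\widetilde C}
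\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\dimtot}{\operatorname{dimtot}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\tcl}{\widetilde{\operatorname{cl}}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Dctf}{D_{\mathrm{ctf}}}
\newcommand{\tw}[1]{\langle #1\rangle}

\begin{document}

\title[Non-isolated Milnor formula]{The non-isolated Milnor formula for constructible \'etale sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bao, Xiong and Yang conjectured that the non-acyclicity class of a constructible \'etale sheaf is the cycle class of a geometric class built from the characteristic cycle. They proved this for functions on quasi-affine varieties over an algebraically closed field. We prove the conjecture in full, over every perfect field of positive characteristic and every smooth base. We also prove the relative version of Saito's conjecture on characteristic classes.

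We then remove the transversality assumptions of the conjecture. We show that a smooth morphism of smooth schemes is universally locally acyclic relatively to a sheaf if and only if it becomes transversal to the singular support after a Frobenius twist. This gives a formula for the non-acyclicity class under local acyclicity alone, on any closed subscheme of a smooth scheme.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
Fix a perfect field $k$ of characteristic $p>0$ and a finite local ring $\Lambda$ of residue characteristic $\ell\neq p$. Let $X$ be smooth over $k$ and let $\cF\in\Dctf(X,\Lambda)$, with singular support $SS(\cF)$ \cite{Bei16} and characteristic cycle $CC(\cF)$ \cite{Sai17a}. If $x$ is an isolated characteristic point of a morphism $f$ from $X$ to a smooth curve, we have the Milnor formula
\begin{equation}\label{eq:milnor}
(CC(\cF),df)_{T^*X,x}=-\dimtot R\Phi_{\bar x}(\cF,f).
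\end{equation}
It is due to Deligne \cite{Del72} for the constant sheaf and to Saito \cite[Theorem~5.9]{Sai17a} in general. This paper extends it to characteristic loci and targets of any dimension.

\subsection{}\label{ss:setting}
Consider morphisms
\begin{equation}\label{eq:diagram}
Z\hookrightarrow X\xrightarrow{\ f\ }Y\xrightarrow{\ g\ }S,\qquad h=g\circ f,
\end{equation}
where $Z$ is closed in $X$, the scheme $S$ is smooth and connected of dimension $s$, and $g$ is smooth of relative dimension $r>0$. Let $\cF\in\Dctf(X,\Lambda)$. We distinguish two hypotheses.
\begin{itemize}
\item[(LA)] The morphisms $h$ and $f|_{X\setminus Z}$ are universally locally acyclic relatively to $\cF$.
\item[(TR)] The scheme $X$ is smooth of pure dimension, and $h$ and $f|_{X\setminus Z}$ are $SS(\cF)$-transversal.
\end{itemize}
The second implies the first. Under (LA), Yang and Zhao \cite{YZ22} define the non-acyclicity class $\cC^Z_{X/Y/S}(\cF)\in H^0_Z(X,\cK_{X/Y/S})$, where $\cK_{X/Y/S}$ is a cone of $\cK_{X/Y}\to\cK_{X/S}$. Under (TR), Bao, Xiong and Yang \cite{BXY} use $CC(\cF)$ to define a class $cc^Z_{X/Y/S}(\cF)\in\CH_s(Z)$, recalled in \eqref{eq:cc}. Write $\tcl$ for the composition
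\[
\CH_s(Z)\xrightarrow{\ \cl\ }H^0_Z(X,\cK_{X/S})\longrightarrow H^0_Z(X,\cK_{X/Y/S}).
\]

\begin{conjecture}[{\cite[Conjecture~3.16]{BXY}}]\label{conj}
Under \textup{(TR)}, we have
\begin{equation}\label{eq:conj}
\cC^Z_{X/Y/S}(\cF)=\tcl\bigl(cc^Z_{X/Y/S}(\cF)\bigr)\quad\text{in }H^0_Z(X,\cK_{X/Y/S}).
\end{equation}
\end{conjecture}

The known cases that we are aware of have $S=\Spec k$. If $Y$ is a curve and $Z$ is finite, the conjecture follows from \eqref{eq:milnor} and \cite[Theorem~6.1]{YZ22}. The main theorem of \cite{BXY} proves it when $k$ is algebraically closed, $X$ is quasi-affine and $Y=\A^1_k$. For $Z=X$ it follows from Saito's conjecture \cite[Conjecture~6.8]{Sai17a} on characteristic classes. The latter was proved by Yang and Zhao \cite[Theorem~1.2]{YZ22} for smooth quasi-projective schemes, and by Saito, Xiong and Yang \cite[Theorem~4.8.2]{SXY} in general.

\begin{theorem}[Theorem~\ref{thm:main}]\label{thm:intro-main}
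Conjecture~\ref{conj} holds.
\end{theorem}

The same method proves the relative form of Saito's conjecture proposed in \cite[Conjecture~3.8]{YZ18} and \cite[Conjecture~3.6]{BXY}. For $s=0$ this is contained in \cite{SXY}.

\begin{theorem}[Theorem~\ref{thm:relative}]\label{thm:intro-relative}
Let $X$ be smooth of pure dimension and let $h:X\to S$ be $SS(\cF)$-transversal. Then the relative cohomological characteristic class is given by
\[
C_{X/S}(\cF)=\cl\bigl((-1)^s\,dh^!CC(\cF)\bigr)\quad\text{in }H^0(X,\cK_{X/S}).
\]
\end{theorem}

\subsection{}
The left side of \eqref{eq:conj} requires only (LA), and one would like to compute it in that generality. In characteristic $p$, local acyclicity is strictly weaker than transversality, as the constant sheaf and the map $x\mapsto x^p$ show. We prove that a Frobenius twist removes the difference. For an $S$-scheme $X$, let $F^n_{X/S}:X\to X^{(n)}$ be the $n$-th relative Frobenius morphism.

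\begin{theorem}[Theorem~\ref{thm:frob}]\label{thm:intro-frob}
A smooth morphism $X\to S$ of smooth schemes is universally locally acyclic relatively to $\cF$ if and only if $X^{(n)}\to S$ is $SS(F^n_{X/S*}\cF)$-transversal for all sufficiently large $n$.
\end{theorem}

The closest earlier result we know is Saito's potential transversality theorem \cite[\S1]{Sai21}. There $S$ is a curve, and the finite base change is not required to be radicial. Radicial base changes are the ones we need, since they preserve non-acyclicity classes.

\begin{theorem}[Theorem~\ref{thm:LA}]\label{thm:intro-LA}
Assume \textup{(LA)}, and let $X$ be a closed subscheme of a smooth scheme. There are a Frobenius twist $Y'$ of $Y$ over $S$, a smooth $Y'$-scheme $X'$ and a finite radicial $Y'$-morphism $w:X\to X'$, such that $w_*\cF$ and $Z'=w(Z)$ satisfy \textup{(TR)} and
\[
\cC^Z_{X/Y/S}(\cF)=\tcl\bigl(w_*^{-1}\,cc^{Z'}_{X'/Y'/S}(w_*\cF)\bigr).
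\]
Here $w_*^{-1}$ is the inverse of the bijection $w_*:\CH_s(Z)[1/p]\to\CH_s(Z')[1/p]$.
\end{theorem}

Thus non-acyclicity classes are algebraic. In particular, a cycle as expected in \cite[Remark~3.17]{BXY} exists (Corollary~\ref{cor:algebraic}).

\subsection{}
We outline the proofs. The construction of Yang and Zhao makes sense for any function $\sigma$ on a smooth $X\times_SX$-scheme that vanishes over the diagonal. Such a function need not have the form $f(x)-f(y)$. Consequently there are enough of them to parametrize all of $T^*(X/S)$, even if $X$ has no nonconstant functions. For a versal $\sigma$, purity shows that the resulting class is a cycle, and the isolated Milnor formula determines its multiplicities. Integration along the fibres of $T^*X\to T^*(X/S)$ treats a general base $S$. A duality between a punctured vector bundle and its dual treats a general $r$.

For $S=\Spec k$, the intermediate Theorem~\ref{thm:test} is a counterpart of the equality $CC_\mu=\cl CC$ of \cite{SXY}. That work builds on \cite{Sai26} and on the microlocalization of Kashiwara and Schapira \cite{KS90}. The pattern of a support estimate, purity and the Milnor formula is the same as there, and a footnote in \cite{SXY} anticipates a link between microlocalization and the construction of Yang and Zhao. Our proof does not use the results of \cite{SXY} or the specialization functor. The use of a finite-dimensional family of perturbations goes back to \cite{Bei16} and appears in \cite{BXY}. The complex $J$ below is the kernel of Laumon's homogeneous Fourier transform \cite{Lau03}.

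Theorem~\ref{thm:intro-frob} rests on the fact that a universally locally acyclic map to affine space remains so after adding a sufficiently high Frobenius power of any other map (Theorem~\ref{thm:perturb}). To prove this we use the Artin--Schreier deformation of Laumon \cite{Lau87} and Abe \cite{Abe21}, the valuative results of Hansen and Scholze \cite{HS23}, and ultraproducts of valuation rings as in \cite{BM21}.

\subsection*{Notation and Conventions}
\begin{enumerate}
\item Schemes are separated and of finite type over $k$, except for base changes to valuation rings in Section~\ref{sec:frob}. All functors are derived. We abbreviate ``universally locally acyclic'' to ULA, and we put $\cG\tw i=\cG(i)[2i]$.
\item For $h:X\to S$ we put $\cK_{X/S}=h^!\Lambda$ and $D_{X/S}=\mathcal Hom(-,\cK_{X/S})$. For $S$ smooth of dimension $s$ we identify $\cK_{X/S}$ with $\cK_{X/k}\tw{-s}$. This defines $\cl:\CH_s(Z)[1/p]\to H^0_Z(X,\cK_{X/S})$.
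\item Cycle classes commute with proper pushforward, and with refined Gysin pullback along morphisms of smooth schemes \cite{Lau76,Ols15}.
\item Local acyclicity, $SS$ and $CC$ are unchanged by derived reduction to the residue field of $\Lambda$ and by finite extension of that field. They commute with the extension $\bar k/k$.
\item For a vector bundle $E$, we write $\dot E$ for the complement of the zero section.
\item Every smooth scheme $M$ admits a \emph{Jouanolou torsor}: a torsor $M'\to M$ under a vector bundle such that $M'$ is affine \cite[Proposition~4.4]{Wei89}. Pullback along a torsor under a vector bundle is bijective on cohomology with supports.
\end{enumerate}

\section{Localized trace classes}

We describe a construction that contains both the characteristic class and the non-acyclicity class. We then prove two lemmas on the complexes that enter it.

\subsection{}
Let $b:M\to T$ be ULA relatively to $\cG$. We use the following two facts \cite[Th.\ finitude, Appendice, 2.10 and 2.7]{SGA4h}; see also \cite[Lemma~2.2]{BXY}.
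\begin{itemize}
\item[(A1)] If $j$ is an open immersion into $T$, with base change $j'$ to $M$, then $\cG\otimes b^*j_*\Lambda\to j'_*j'^*\cG$ is an isomorphism.
\item[(A2)] If $T\to T'$ is ULA relatively to $\cG'$, then $M\to T'$ is ULA relatively to $\cG\otimes b^*\cG'$.
\end{itemize}

\begin{definition}
A \emph{trace datum} $\bT$ on a scheme $M$ consists of a closed immersion $\gamma:P\to M$, complexes $\cT$ on $M$ and $\cK$ on $P$, and morphisms
\[
\gamma_*\Lambda\xrightarrow{\ u\ }\cT\xrightarrow{\ v\ }\gamma_*\cK.
\]
We regard $u$ as an element of $H^0_P(M,\cT)$. A \emph{kernel} is a complex $A\in\Dctf(M,\Lambda)$ with a morphism $e:\Lambda\to A$. Morphisms of kernels are required to commute with $e$. Every map induced by $e$ is again denoted by $e$.

A closed subset $W\subset P$ is \emph{admissible} for $(\bT,A)$ if $\gamma^!(\cT\otimes A)$ vanishes outside $W$. In this case $H^0_W(M,\cT\otimes A)\to H^0_P(M,\cT\otimes A)$ is bijective, so $e(u)$ has a unique lift to $H^0_W(M,\cT\otimes A)$. We denote the image of this lift under $v\otimes1$ by
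\[
c_W(\bT,A)\in H^0_W(P,\cK\otimes\gamma^*A).
\]
\end{definition}

Trace data and kernels can be pulled back along any morphism $b:M'\to M$, with $P'=b^{-1}(P)$.

\begin{lemma}\label{lem:funct}
Let $W$ be admissible for $(\bT,A)$, let $b:M'\to M$ be a morphism, and let $\beta:b^*A\to A'$ be a morphism of kernels.
\begin{enumerate}
\item If $W'\supset b^{-1}(W)$ is admissible for $(b^*\bT,A')$, then $\beta\, b^*c_W(\bT,A)=c_{W'}(b^*\bT,A')$.
\item If $b$ is smooth, then $b^{-1}(W)$ is admissible for $(b^*\bT,b^*A)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $\beta\, b^*$ sends the lift of $e(u)$ to a lift of $e(b^*u)$, and it commutes with $v$. Uniqueness of the lift gives (1). Assertion (2) holds because $\gamma^!$ commutes with smooth pullback.
\end{proof}

\subsection{}\label{ss:datum}
Let $h:X\to S$ be ULA relatively to $\cF$. Let $\delta:X\to X\times_SX$ be the diagonal and put $\cT_{X/S}=\cF\boxtimes_SD_{X/S}\cF$. Evaluation, followed by the canonical map $\pr_1^*\cF\otimes\pr_2^*\cK_{X/S}\to\pr_1^!\cF$, defines by adjunction a morphism
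\begin{equation}\label{eq:kappa}
\kappa_S:\cT_{X/S}\longrightarrow\mathcal Hom(\pr_2^*\cF,\pr_1^!\cF).
\end{equation}
It is an isomorphism by \cite{LZ22}. Applying $\delta^!$ to its target gives $\mathcal Hom(\cF,\cF)$. Hence the identity of $\cF$ and the evaluation define a trace datum
\[
\bT_{X/S}:\qquad \delta_*\Lambda\xrightarrow{\ u_S\ }\cT_{X/S}\xrightarrow{\ v_S\ }\delta_*\cK_{X/S}.
\]
The support $B$ of $\cF$ is admissible for the constant kernel $\Lambda$. By definition, $C_{X/S}(\cF)$ is the image of $c_B(\bT_{X/S},\Lambda)$ in $H^0(X,\cK_{X/S})$.

In the situation \eqref{eq:diagram}, let $\delta_Y:Y\to Y\times_SY$ be the diagonal and let $j$ be the inclusion of its complement. Define a kernel on $X\times_SX$ by
\[
A(f)=(f\times f)^*j_*\Lambda.
\]

\begin{lemma}\label{lem:NA}
We have $\cK_{X/Y/S}=\cK_{X/S}\otimes\delta^*A(f)$, and the map $\cK_{X/S}\to\cK_{X/Y/S}$ is $e$. Under \textup{(LA)}, the subset $Z$ is admissible for $(\bT_{X/S},A(f))$, and
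\[
\cC^Z_{X/Y/S}(\cF)=c_Z(\bT_{X/S},A(f)).
\]
\end{lemma}
\begin{proof}
Factor $\delta$ as $X\xrightarrow{\delta_1}X\times_YX\xrightarrow{i}X\times_SX$. The functor $\delta_Y^\Delta$ of \cite{YZ22} is the functorial cone of the map $i^*\cG\otimes\delta_Y^!\Lambda\to i^!\cG$; see also \cite[\S2]{Xio25}. This map is obtained by applying $i^!(\cG\otimes(f\times f)^*(-))$ to $\delta_{Y*}\delta_Y^!\Lambda\to\Lambda$. Thus
\[
\delta_Y^\Delta\cG=i^!(\cG\otimes A(f)).
\]
The first assertion is the case $\cG=\delta_*\cK_{X/S}$.

Put $U=X\setminus Z$. The complex $D_{U/S}\cF=D_{U/Y}\cF\tw r$ is ULA over $Y$ \cite{LZ22}. By (A2), $f\times f$ is ULA relatively to $\cT_{X/S}$ on $U\times_SU$. By (A1), $\delta_Y^\Delta\cT_{X/S}$ vanishes on $U\times_YU$. So $Z$ is admissible.

By \cite[Definition~4.2]{YZ22}, the non-acyclicity class is obtained by mapping $u_S$ to $H^0(X,\delta_1^*\delta_Y^\Delta\cT_{X/S})$, lifting to cohomology with supports in $Z$, and applying $v_S$. The class $c_Z$ is obtained in the same way with $\delta_1^!$ in place of $\delta_1^*$. The natural transformation $\delta_1^!\to\delta_1^*$ identifies the two.
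\end{proof}

\subsection{}\label{ss:sections}
Let $E$ be a vector bundle of rank $r>0$ on $M$, and let $J_E$ be the direct image of $\Lambda$ under $\dot E\to E$. Its formation commutes with every base change on $M$, and there is a distinguished triangle
\begin{equation}\label{eq:J}
0_*\Lambda\tw{-r}\longrightarrow\Lambda\xrightarrow{\ e\ }J_E\xrightarrow{+1}.
\end{equation}
A section $\sigma$ of $E$ defines a kernel $A_\sigma=\sigma^*J_E$. We put $L_E=0^*J_E$. For the trivial line bundle we write $J$ and $L$. Since its Chern class vanishes, we have
\begin{equation}\label{eq:L}
L\simeq\Lambda\oplus\Lambda(-1)[-1],
\end{equation}
with $e$ the inclusion of the first summand.

Let $\varpi:\dot E^\vee\to M$ be the projection and $\xi:\varpi^*E\to\A^1$ the tautological linear form. As $\xi$ is smooth, $\xi^*J$ is the direct image of $\Lambda$ from the open subset $G=\{\xi\neq0\}$ of $\varpi^*\dot E$. Restriction to $G$ gives a morphism of kernels $J_{\varpi^*E}\to\xi^*J$. Pulling it back by $\sigma$, or by the zero section, we obtain morphisms of kernels
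\begin{equation}\label{eq:beta}
\beta:\varpi^*A_\sigma\longrightarrow A_{\xi(\sigma)},\qquad \beta:\varpi^*L_E\longrightarrow L.
\end{equation}

\begin{lemma}\label{lem:rank}
For every closed subset $Z\subset M$ and every integer $d$, the map
\[
\beta\,\varpi^*:H^0_Z(M,L_E\tw d)\longrightarrow H^0_{\varpi^{-1}(Z)}(\dot E^\vee,L\tw d)
\]
is injective.
\end{lemma}
\begin{proof}
We show that $L_E\to\varpi_*L$ has a left inverse. Let $a:\dot E\to M$ and $b:G\to M$ be the projections. Restriction to the zero sections gives a commutative square
\[
\begin{CD}
a_*\Lambda @>>> b_*\Lambda\\
@VVV @VVV\\
L_E @>>> \varpi_*L,
\end{CD}
\]
whose top arrow is pullback along $G\to\dot E$. The vertical arrows are isomorphisms. This follows from homotopy invariance, applied to \eqref{eq:J} and to the triangle $\Lambda_{\ker\xi}\tw{-1}\to\Lambda\to\xi^*J$. The closed subscheme $\{\xi=1\}$ of $G$ is a torsor under a vector bundle over $\dot E$. So restriction to it gives a left inverse of the top arrow.
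\end{proof}

\subsection{}\label{ss:integration}
Let $s\geq1$ and let $\sigma,\theta_1,\dots,\theta_s$ be functions on $M$. Let $i:N\to M$ be the zero scheme of $\theta=(\theta_1,\dots,\theta_s)$. Let $\varrho:i_*\Lambda\tw{-s}\to\Lambda$ be the pullback by $\theta$ of the Gysin morphism of the origin in $\A^s$.

Let $\bar\pi:M\times\PP^s\to M$ be the projection, and let $\bar A$ be the kernel defined by the section
\[
\tau_0\sigma+\tau_1\theta_1+\dots+\tau_s\theta_s
\]
of $\cO(1)$. Write $\A^s=\{\tau_0\neq0\}$ and $\PP^{s-1}=\{\tau_0=0\}$. Let $A_!$ be the extension by zero of $\bar A|_{M\times\A^s}$, and let $A_\infty=\bar A|_{M\times\PP^{s-1}}$. We have a distinguished triangle
\begin{equation}\label{eq:infty}
A_!\longrightarrow\bar A\longrightarrow A_\infty\xrightarrow{+1}.
\end{equation}

\begin{lemma}\label{lem:integration}
The complex $\bar\pi_*A_!$ is supported on $N$, and the trace map of $N\times\A^s\to N$ gives an isomorphism
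\[
\Tr:\bar\pi_*A_!\xrightarrow{\ \sim\ }i_*i^*A_\sigma\tw{-s}.
\]
There is a constant $\varepsilon\in\Lambda$, independent of $(M,\sigma,\theta)$, such that the following square commutes:
\[
\begin{CD}
i_*\Lambda\tw{-s} @>{\varrho}>> \Lambda\\
@V{\varepsilon\,\Tr^{-1}\circ\, e}VV @VV{e}V\\
\bar\pi_*A_! @>>> \bar\pi_*\bar A.
\end{CD}
\]
\end{lemma}
\begin{proof}
By proper base change we may assume that $M=\A^{1+s}$, with coordinates $\sigma,\theta$. Over a geometric point outside $N$, the function $\sigma+\sum\tau_j\theta_j$ is a nonconstant affine-linear function on $\A^s$. By \eqref{eq:J} we have $R\Gamma_c(\A^1_{\bar k},J)=0$. Hence $\bar\pi_*A_!$ vanishes outside $N$. On $N\times\A^s$, the kernel $\bar A$ is the pullback of $A_\sigma$. This proves the first assertion.

The section $\sum_{j\geq1}\tau_j\theta_j$ of $\cO(1)$ on $M\times\PP^{s-1}$ is transversal to the zero section. So $A_\infty$ is the direct image of $\Lambda$ from the open set where this section does not vanish. That open set is disjoint from $N\times\PP^{s-1}$, and therefore $i^!\bar\pi_*A_\infty=0$. By \eqref{eq:infty}, the morphism $e\circ\varrho$ factors through $\bar\pi_*A_!$. Finally,
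\[
\operatorname{Hom}(i_*\Lambda\tw{-s},\,i_*i^*A_\sigma\tw{-s})=H^0(\A^1,J)=\Lambda\cdot e.\qedhere
\]
\end{proof}

We shall see in \S\ref{ss:pf-relative} that $\varepsilon=(-1)^s$.

\section{Characteristic cycles and test functions}

\subsection{}\label{ss:CCS}
In this section $h:X\to S$ is smooth of relative dimension $d$ and $SS(\cF)$-transversal. The scheme $S$ is smooth and connected of dimension $s$. By transversality, the projection $\pi:T^*X\to T^*(X/S)$ is finite on $SS(\cF)$ \cite[Lemma~3.1]{Sai17a}. We put
\[
SS_S(\cF)=\pi(SS(\cF)),\qquad CC_S(\cF)=(-1)^s\pi_*CC(\cF).
\]
Since $SS(\cF)$ has pure dimension $d+s$ \cite{Bei16}, the closed conical subset $SS_S(\cF)$ has pure codimension $d$. Thus we have a class
\[
\cl CC_S(\cF)\in H^0_{SS_S(\cF)}(T^*(X/S),\Lambda\tw d).
\]
We identify $\cK_{X/S}$ with $\Lambda\tw d$. We identify the conormal sheaf of the diagonal with $\Omega^1_{X/S}$, by $\pr_1^*\phi-\pr_2^*\phi\mapsto d\phi$.

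\begin{definition}
A \emph{test} for $X/S$ is a smooth morphism $m:M\to X\times_SX$ together with a function $\sigma$ on $M$ that vanishes on $P=m^{-1}(\delta(X))$. The class of $\sigma$ in the conormal sheaf of $P$ defines an $X$-morphism
\[
\omega_\sigma:P\longrightarrow T^*(X/S).
\]
We put $W_\sigma=\omega_\sigma^{-1}(SS_S(\cF))$. The test is \emph{versal} if $\omega_\sigma$ is smooth.
\end{definition}

\begin{lemma}\label{lem:admissible}
For every test, $W_\sigma$ is admissible for $(m^*\bT_{X/S},A_\sigma)$.
\end{lemma}
\begin{proof}
Put $C=SS(\cF)$, and let $b$ be the composition $M\to X\times_SX\to X\times_kX$. Then
\[
m^*\cT_{X/S}=b^*(\cF\boxtimes_kD_{X/k}\cF)\tw{-s}.
\]
We have $SS(D_{X/k}\cF)=C$ by \cite[Corollary~4.9]{Sai17a}. The singular support of an external product is contained in the product of the singular supports \cite[Theorem~2.2]{Sai17b}. So $\cF\boxtimes_kD_{X/k}\cF$ is micro-supported on $C\times C$.

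The kernel of $db$ consists of the covectors $(dh(\tau),-dh(\tau))$ with $\tau\in T^*S$. Since $h$ is $C$-transversal, $b$ is $(C\times C)$-transversal. Let $z$ be a geometric point of $P$, and lift $\omega_\sigma(z)$ to $\xi\in T^*X$. Then $d\sigma_z=db(\xi,-\xi)$. If $d\sigma_z=db(\xi_1,\xi_2)$ with $\xi_1,\xi_2\in C$, then $\xi-\xi_1$ comes from $T^*S$, and so $z\in W_\sigma$.

Hence the pair $(b,\sigma)$ is $(C\times C)$-transversal on an open neighbourhood of $P\setminus W_\sigma$. On this neighbourhood $\sigma$ is ULA relatively to $m^*\cT_{X/S}$. By (A1), $m^*\cT_{X/S}\otimes A_\sigma$ is there a direct image from the open set $\{\sigma\neq0\}$. This open set does not meet $P$, so $\gamma^!$ kills such a direct image.
\end{proof}

We write $c(\sigma)=c_{W_\sigma}(m^*\bT_{X/S},A_\sigma)\in H^0_{W_\sigma}(P,L\tw d)$.

\begin{theorem}\label{thm:test}
For every test, we have
\begin{equation}\label{eq:test}
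c(\sigma)=e\bigl(\omega_\sigma^*\cl CC_S(\cF)\bigr)\quad\text{in }H^0_{W_\sigma}(P,L\tw d).
\end{equation}
\end{theorem}

The proof occupies the rest of this section.

\subsection{}\label{ss:standard}
We begin with three observations.

First, let $(M,\sigma)$ and $(M',b^*\sigma)$ be tests, where $b:M'\to M$ is any morphism over $X\times_SX$. By Lemmas~\ref{lem:funct} and~\ref{lem:admissible}, both sides of \eqref{eq:test} commute with $b^*$.

Second, suppose that $\sigma$ is versal. Then $W_\sigma$ has pure codimension $d$ in the smooth scheme $P$. By purity \cite[Cycle, \S2.2]{SGA4h}, the group $H^{2d-1}_{W_\sigma}(P,\Lambda(d-1))$ vanishes, and $H^{2d}_{W_\sigma}(P,\Lambda(d))$ is free on the classes of the irreducible components of $W_\sigma$. By \eqref{eq:L}, the map $e\circ\cl$ therefore gives an isomorphism
\begin{equation}\label{eq:purity}
\bigoplus_{\text{components of }W_\sigma}\Lambda\xrightarrow{\ \sim\ }H^0_{W_\sigma}(P,L\tw d).
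\end{equation}

Third, we can cover $X$ by \emph{charts}. A chart is an open subset $X_0$ lying over an open subset $S_0\subset S$, together with \'etale morphisms $(t_j):S_0\to\A^s$ and $(x_i):X_0\to\A^d_{S_0}$. The functions $\sigma_i=\pr_1^*x_i-\pr_2^*x_i$ generate the ideal of the diagonal on an open neighbourhood $U\subset X_0\times_SX_0$ of it. The \emph{standard test} of the chart is
\[
M_0=U\times\A^d,\qquad\sigma_0=\xi_1\sigma_1+\dots+\xi_d\sigma_d,
\]
where the $\xi_i$ are the coordinates of $\A^d$. The map $\omega_{\sigma_0}$ identifies $X_0\times\A^d$ with $T^*(X_0/S)$. For any test, we can write $\sigma=\sum g_i\,m^*\sigma_i$ near a given point of $P$ over $X_0$. There $\sigma$ is the pullback of $\sigma_0$ by $(m,g_1,\dots,g_d)$. Hence
\begin{equation}\label{eq:local}
c(\sigma)=\omega_\sigma^*\,c(\sigma_0)\qquad\text{Zariski locally on }P.
\end{equation}

\begin{lemma}\label{lem:reduction}
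If \eqref{eq:test} holds for the standard test of every chart, then it holds for all tests.
\end{lemma}
\begin{proof}
For a versal test, \eqref{eq:purity} shows that \eqref{eq:test} can be checked Zariski locally on $P$. So it follows from \eqref{eq:local}.

For an arbitrary test, we may replace $M$ by a Jouanolou torsor and assume that $M$ is affine. Choose generators $\sigma'_1,\dots,\sigma'_N$ of the ideal of $P$. The test
\[
\Bigl(M\times\A^N,\ \sigma+\sum a_i\sigma'_i\Bigr)
\]
is versal, because $P\to X$ is smooth and the $\omega_{\sigma'_i}$ generate the pullback of $T^*(X/S)$ to $P$. Its restriction to $a_1=\dots=a_N=0$ is $(M,\sigma)$. We conclude by the first observation of \S\ref{ss:standard}.
\end{proof}

The next lemma is a variant of a dimension count of Beilinson \cite[\S4]{Bei16}.

\begin{lemma}\label{lem:cubic}
Assume that $k$ is algebraically closed, and let $X\to\A^n$ be \'etale. Let $C\subset T^*X$ be an irreducible closed subset of dimension $n$, and let $C^\circ\subset C$ be dense and open. There are a polynomial $\phi$ on $\A^n$ of degree at most $3$ and a closed point $z\in X$ such that $d\phi(z)\in C^\circ$, the point $z$ is isolated in $d\phi^{-1}(C)$, and the intersection number $(C,d\phi)_{T^*X,z}$ is a power of $p$.
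\end{lemma}
\begin{proof}
Let $\VV$ be the affine space of polynomials of degree at most $3$. The map $X\times\VV\to T^*X$, $(z,\phi)\mapsto d\phi(z)$, is a surjection of vector bundles. So the inverse image $Q$ of the reduced scheme $C$ is integral, of dimension $\dim\VV$.

Let $z,z'$ have distinct images in $\A^n$. Then $\VV\to T^*_zX\oplus T^*_{z'}X$ is surjective. Indeed, take affine-linear functions $l,l'$ with $l(z)=0$, $l(z')=1$ and $l'(z')=0$. The differential of $l^2l'$ is $0$ at $z$ and $dl'$ at $z'$, and we can exchange the roles of $z$ and $z'$. The part of $Q\times_\VV Q$ over such pairs $(z,z')$ thus has dimension at most $2n+(\dim\VV-2n)$. The remaining part is quasi-finite over $Q$. Hence $\dim Q\times_\VV Q\leq\dim Q$. It follows that $Q\to\VV$ is generically finite and dominant.

On a dense open subset of $Q$, this morphism is a finite flat radicial morphism of some degree $p^i$ followed by an \'etale morphism. Choose a closed point $(z,\phi)$ of this open subset such that $d\phi(z)$ is a smooth point of $C^\circ$. The fibre of $Q$ over $\phi$ is the scheme $d\phi^{-1}(C)$, and it has length $p^i$ at $z$. As $C$ is smooth at $d\phi(z)$, this length is the intersection number.
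\end{proof}

\subsection{Proof of Theorem~\ref{thm:test} for $s=0$}\label{ss:pf-absolute}
After a finite extension of $k$, we have $S=\Spec k$. By Lemma~\ref{lem:reduction}, we may assume that $X$ is a chart and consider only $\sigma_0$. Let $C_a$ be the irreducible components of $SS(\cF)$, and write $CC(\cF)=\sum m_a[C_a]$. By \eqref{eq:purity},
\[
c(\sigma_0)=e\Bigl(\sum\mu_a\cl[C_a]\Bigr),\qquad\mu_a\in\Lambda.
\]
We must prove that $\mu_a=m_a$ in $\Lambda$. For this we may assume that $k$ is algebraically closed.

Apply Lemma~\ref{lem:cubic} to $C_a$, taking for $C^\circ$ the complement of the other components. We obtain $\phi$ and $z$ with $(C_a,d\phi)_z=p^i$. Let $X_1$ be an open neighbourhood of $z$ in which $z$ is the only characteristic point of $\phi$. Consider the test $\sigma=\pr_1^*\phi-\pr_2^*\phi$ on $X_1\times X_1$. We have $\omega_\sigma=d\phi$ and $W_\sigma=\{z\}$. By smooth base change along the difference map $\A^1\times\A^1\to\A^1$, we have $A_\sigma=A(\phi)$. So Lemma~\ref{lem:NA} and \eqref{eq:local} give
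\[
\cC^{\{z\}}_{X_1/\A^1/k}(\cF)=c(\sigma)=e\bigl(p^i\mu_a\cl[z]\bigr).
\]
The cohomological Milnor formula \cite[Theorem~6.1]{YZ22} states that the left side is
\[
e\bigl(-\dimtot R\Phi_z(\cF,\phi)\cdot\cl[z]\bigr).
\]
By \eqref{eq:milnor}, this equals $e(p^im_a\cl[z])$. Since $e$ is injective and $p$ is invertible in $\Lambda$, we get $\mu_a=m_a$.\qed

\subsection{Proof of Theorem~\ref{thm:test} for $s>0$}\label{ss:pf-relative}
The components of $SS_S(\cF)$ need not dominate $S$, so we cannot argue on the generic fibre. Instead we compare the standard tests for $X/S$ and for $X/k$. We may assume that $X$ is a chart. Write $(\cT,u,v)$ for the data of $\bT_{X/k}$.

\emph{Step 1. The two trace data.} Let $i:X\times_SX\to X\times_kX$ be the inclusion, and let $\varrho:i_*\Lambda\tw{-s}\to\Lambda$ be its Gysin morphism. Since $D_{X/S}\cF=D_{X/k}\cF\tw{-s}$, we have $\cT_{X/S}=i^*\cT\tw{-s}$ and $v_S=i^*v\tw{-s}$. We claim that
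\begin{equation}\label{eq:gysin}
u=(1\otimes\varrho)(u_S).
\end{equation}
Let $\pr_1,\pr_2$ be the projections of $X\times_kX$, and put $p_1=\pr_1\circ i$. The target of $\kappa_S$ in \eqref{eq:kappa} is $i^!$ of the target of $\kappa_k$, compatibly with the identity sections. So it suffices to show that $\kappa_k\circ(1\otimes\varrho):i_*\cT_{X/S}\to\mathcal Hom(\pr_2^*\cF,\pr_1^!\cF)$ is adjoint to $\kappa_S$.

For a smooth morphism, the canonical map used to define \eqref{eq:kappa} is the Poincar\'e duality isomorphism \cite[Proposition~2.3(1)]{YZ22}. After removing the evaluation map, we are therefore comparing the two compositions
\[
i_*p_1^*\cF\tw d\xrightarrow{1\otimes\varrho}\pr_1^*\cF\tw{d+s}\simeq\pr_1^!\cF,
\qquad
i_*p_1^*\cF\tw d\simeq i_*i^!\pr_1^!\cF\longrightarrow\pr_1^!\cF.
\]
They agree because $\Tr_{\pr_1}\circ\,\pr_{1!}(\varrho)=\Tr_{p_1}$, which is the compatibility of cycle classes with trace maps \cite[Cycle, \S2.3]{SGA4h}. This proves \eqref{eq:gysin}.

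\emph{Step 2. The two standard tests.} Put $\theta_j=\pr_1^*t_j-\pr_2^*t_j$. Choose an open neighbourhood $U'\subset X\times_kX$ of the diagonal on which the $\theta_j$ define $X\times_SX$, and on which the $\theta_j$ and $\sigma_i$ together define the diagonal. We apply \S\ref{ss:integration} to
\[
M=U'\times\A^d,\qquad\sigma=\sum\xi_i\sigma_i,\qquad\theta=(\theta_1,\dots,\theta_s),
\]
and omit pullbacks of $\cT$, $\cT_{X/S}$ from the notation. Since $\theta$ is smooth, the two morphisms called $\varrho$ agree. The pair $(N,\sigma|_N)$ is the standard test $\sigma_0$ for $X/S$, with $P=T^*(X/S)$. The function $\widetilde\sigma=\sigma+\sum\tau_j\theta_j$ on $M\times\A^s$ is the standard test for $X/k$, with $P\times\A^s=T^*X$.

Put $\bar M=M\times\PP^s$, $\bar P=P\times\PP^s$, $\widetilde W=SS(\cF)$ and $W=SS_S(\cF)$. The subset $\widetilde W\subset P\times\A^s$ is finite over $P$, hence closed in $\bar P$. On each open set $\{\tau_j\neq0\}$, the kernels $\bar A$ and $A_\infty$ are defined by tests for $X/k$. At a point of $P\times\PP^{s-1}$, the associated covector is a nonzero multiple of $\sum\tau_j\,dt_j$. It does not lie in $SS(\cF)$, since $h$ is transversal. By Lemma~\ref{lem:admissible}, $\widetilde W$ is admissible for $\bar A$ and the empty set is admissible for $A_\infty$. In view of \eqref{eq:infty}, both maps
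\begin{equation}\label{eq:bij}
H^0_{\widetilde W}(\bar M,\cT\otimes A_!)\longrightarrow H^0_{\bar P}(\bar M,\cT\otimes A_!)\longrightarrow H^0_{\bar P}(\bar M,\cT\otimes\bar A)
\end{equation}
are bijective. Let $y$ be the preimage of $e(u)$ in the first group. Its restriction to $M\times\A^s$ is the lift that defines $c(\widetilde\sigma)$.

\emph{Step 3. Integration along the fibres.} Let $y'$ be the image of $y$ under
\begin{equation}\label{eq:push}
H^0_{\widetilde W}(\bar M,\cT\otimes A_!)\longrightarrow H^0_W(M,\cT\otimes\bar\pi_*A_!)\xrightarrow{\ \Tr\ }H^0_W(N,\cT_{X/S}\otimes A_{\sigma_0}).
\end{equation}
Here we use the projection formula and Lemma~\ref{lem:integration}. The composition \eqref{eq:push} is natural in $\cT$. With $\cT$ replaced by the target of $v$, it becomes the pushforward along the proper map $\widetilde W\to W$,
\[
\pi_*:H^0_{\widetilde W}(T^*X,L\tw{d+s})\longrightarrow H^0_W(T^*(X/S),L\tw d),
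\]
which commutes with $e$ and with cycle classes. Hence $(v_S\otimes1)(y')=\pi_*c(\widetilde\sigma)$.

On the other hand, the second bijection in \eqref{eq:bij} can be written as
\[
H^0_P(N,\cT_{X/S}\otimes A_{\sigma_0})\simeq H^0_P(M,\cT\otimes\bar\pi_*A_!)\longrightarrow H^0_P(M,\cT\otimes\bar\pi_*\bar A).
\]
It sends the image of $y'$ to $e(u)$, by construction. It also sends $\varepsilon\,e(u_S)$ to $e(u)$, by Lemma~\ref{lem:integration} and \eqref{eq:gysin}. So $y'$ is the unique lift of $\varepsilon\,e(u_S)$, and $(v_S\otimes1)(y')=\varepsilon\,c(\sigma_0)$. Using \S\ref{ss:pf-absolute} for $\widetilde\sigma$, we obtain
\begin{equation}\label{eq:eps}
\varepsilon\,c(\sigma_0)=\pi_*c(\widetilde\sigma)=e\bigl(\cl\pi_*CC(\cF)\bigr).
\end{equation}

\emph{Step 4. The constant.} Take $X=S=\A^s$ and $\cF=\Lambda$. Then $c(\sigma_0)=e(1)$ and $\pi_*CC(\Lambda)=(-1)^s[S]$. Thus \eqref{eq:eps} gives $\varepsilon=(-1)^s$. As $\varepsilon$ does not depend on $X$ or $\cF$, equation \eqref{eq:eps} is now \eqref{eq:test} for the standard test in general. Lemma~\ref{lem:reduction} finishes the proof.\qed

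\section{Non-isolated Milnor formula in the general case}

\subsection{}\label{ss:cc}
Assume (TR). Put
\[
\widehat V=T^*Y\times_YX,\qquad V=T^*(Y/S)\times_YX,
\]
and let $\rho:\widehat V\to V$ be the projection. Let $\widehat W$ be the complement of the zero section in $df^{-1}(SS(\cF))\subset\widehat V$, with its reduced structure. By (TR), $\widehat W$ lies over $Z$ and does not meet $\ker\rho$.

On the bundle of lines $\PP(\widehat V)$, the differential $df$ defines a section $\overline{df}$ of $T^*X\otimes\cO(1)$. The conical cycle $CC(\cF)$ defines a cycle $CC(\cF)_{\cO(1)}$ in this bundle, which is the pullback of $CC(\cF)$ in any local trivialization of $\cO(1)$. On $\PP(\widehat W)$, the line bundle $\cO(-1)$ is a subbundle of the pullback of $V$. Let $q_Z:\PP(\widehat W)\to Z$ be the projection. The geometric non-acyclicity class \cite[Definition~3.9]{BXY} is
\begin{equation}\label{eq:cc}
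cc^Z_{X/Y/S}(\cF)=(-1)^sq_{Z*}\Bigl(c_{r-1}(V/\cO(-1))\cap\overline{df}^{\,!}CC(\cF)_{\cO(1)}\Bigr)\in\CH_s(Z).
\end{equation}

Let $B$ be the support of $\cF$. Since $SS(\cF)$ contains the zero section over $B$, the morphism $h$ is smooth on a neighbourhood of $B$. Both sides of \eqref{eq:conj} are the images of the corresponding classes for $Z\cap B$. By excision, we may assume from now on that $h$ is smooth, of relative dimension $d$.

Let $\varpi:\dot V\to X$ be the projection and $d_Sf:\dot V\to T^*(X/S)$ the relative differential. The inverse image of $SS_S(\cF)$ under $d_Sf$ is $\rho(\widehat W)$. It is contained in $\dot V_Z=\varpi^{-1}(Z)$.

\begin{lemma}\label{lem:chow}
We have $\varpi^*cc^Z_{X/Y/S}(\cF)=(d_Sf)^!CC_S(\cF)$ in $\CH_{r+s}(\dot V_Z)$.
\end{lemma}
\begin{proof}
The map $\rho$ induces a proper morphism $\bar\rho:\PP(\widehat W)\to\PP(V_Z)$ that identifies the tautological line bundles. Its base change along the $\mathbb G_m$-torsor $\lambda:\dot V_Z\to\PP(V_Z)$ is $\rho:\widehat W\to\dot V_Z$. Put
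\[
\alpha=(-1)^s\bar\rho_*\overline{df}^{\,!}CC(\cF)_{\cO(1)}\in\CH_{r+s-1}(\PP(V_Z)).
\]
On the complement of the zero section of $\widehat V$, the bundle $\cO(1)$ is canonically trivial and $\overline{df}$ becomes $df$. Moreover, $\widehat V=V\times_{T^*(X/S)}T^*X$, and $\pi:T^*X\to T^*(X/S)$ is smooth. Refined Gysin pullback commutes with flat pullback and proper pushforward \cite[Theorem~6.2 and Proposition~6.6]{Ful98}. Therefore
\[
\lambda^*\alpha=(-1)^s\rho_*\bigl(df^!CC(\cF)|_{\widehat W}\bigr)=(d_Sf)^!CC_S(\cF).
\]

Let $q:\PP(V_Z)\to Z$ be the projection and $\zeta=c_1(\cO(1))$. By the projective bundle formula, we can write $\alpha=\sum_{j=0}^{r-1}\zeta^j\cap q^*\alpha_j$. Since $\lambda^*\cO(1)$ is trivial, $\lambda^*\alpha=\varpi^*\alpha_0$. We also have
\[
c_{r-1}(V/\cO(-1))=\sum_{i=0}^{r-1}c_i(V)\zeta^{r-1-i},\qquad\zeta\cdot c_{r-1}(V/\cO(-1))=-c_r(V).
\]
The operator $q_*(\zeta^i\cap q^*(-))$ is zero for $i<r-1$ and is the identity for $i=r-1$. Hence
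\[
cc^Z_{X/Y/S}(\cF)=q_*\bigl(c_{r-1}(V/\cO(-1))\cap\alpha\bigr)=\alpha_0.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
Under \textup{(TR)}, we have $\cC^Z_{X/Y/S}(\cF)=\tcl\bigl(cc^Z_{X/Y/S}(\cF)\bigr)$ in $H^0_Z(X,\cK_{X/Y/S})$.
\end{theorem}
\begin{proof}
We first express $A(f)$ by a section of a vector bundle. Let $T\to Y\times_SY$ be a Jouanolou torsor. Let $Q\subset T$ be the inverse image of the diagonal, with ideal $I$, and let $E$ be the pullback of the tangent bundle $T(Y/S)$ by the first projection. We have $E^\vee|_Q=I/I^2$. As $T$ is affine, this identification lifts to a homomorphism $E^\vee\to I$. It defines a section $\sigma$ of $E$.

After replacing $T$ by an open neighbourhood of $Q$, the zero scheme of $\sigma$ is $Q$. In a local trivialization of $E$, the map $\sigma$ to $\A^r$ is smooth along $Q$. By smooth base change, $A_\sigma$ is the direct image of $\Lambda$ from $T\setminus Q$. The same is true of the pullback to $T$ of the complex $j_*\Lambda$ of \S\ref{ss:datum}. So these two kernels are isomorphic.

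Put $M=(X\times_SX)\times_{Y\times_SY}T$, and keep the notation $E,\sigma$ for the pullbacks to $M$. Then $M$ is smooth over $X\times_SX$, and $A(f)$ pulls back to $A_\sigma$. The inverse image of the diagonal is $P=X\times_YQ$, which is a torsor under a vector bundle over $X$.

Next put $M'=\dot E^\vee$, a smooth $M$-scheme, and $\sigma'=\xi(\sigma)$ as in \eqref{eq:beta}. This is a test for $X/S$, with $P'=P\times_X\dot V$. By the choice of $\sigma$, the map $\omega_{\sigma'}$ is the composition
\[
P'\longrightarrow\dot V\xrightarrow{\ d_Sf\ }T^*(X/S).
\]
In particular, $W_{\sigma'}$ is contained in the inverse image $Z_{P'}$ of $Z$. Let $\Theta$ be the composition of the pullback maps
\[
H^0_Z(X,\cK_{X/Y/S})\xrightarrow{\ \sim\ }H^0_{Z_P}(P,L_E\tw d)\xrightarrow{\ \beta\,\varpi^*\ }H^0_{Z_{P'}}(P',L\tw d).
\]
It is injective by Lemma~\ref{lem:rank}. It commutes with $e$, since it is defined by morphisms of kernels.

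By Lemmas~\ref{lem:NA} and~\ref{lem:funct}, $\Theta(\cC^Z_{X/Y/S}(\cF))$ is the image of $c(\sigma')$. By Theorem~\ref{thm:test}, it is therefore the pullback to $P'$ of
\[
e\bigl(\cl(d_Sf)^!CC_S(\cF)\bigr).
\]
The class $\Theta(\tcl(cc^Z_{X/Y/S}(\cF)))$ is the pullback to $P'$ of $e(\cl\varpi^*cc^Z_{X/Y/S}(\cF))$. These two classes are equal by Lemma~\ref{lem:chow}. We conclude by the injectivity of $\Theta$.
\end{proof}

\begin{theorem}\label{thm:relative}
Let $X$ be smooth of pure dimension, let $S$ be smooth and connected of dimension $s$, and let $h:X\to S$ be $SS(\cF)$-transversal. Then $C_{X/S}(\cF)=\cl((-1)^sdh^!CC(\cF))$.
\end{theorem}
\begin{proof}
We prove the equality with supports in the support $B$ of $\cF$. As in \S\ref{ss:cc}, we may then assume that $h$ is smooth. Apply Theorem~\ref{thm:test} to the test $(X\times_SX,0)$. Its kernel is $L$, and $W_0=B$. By Lemma~\ref{lem:funct}, we get
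\[
e\bigl(c_B(\bT_{X/S},\Lambda)\bigr)=e\bigl(\cl0^!CC_S(\cF)\bigr),
\]
where $0$ is the zero section of $T^*(X/S)$. The map $e$ is injective by \eqref{eq:L}. The base change of $0$ along $\pi$ is $dh:T^*S\times_SX\to T^*X$, so $0^!CC_S(\cF)=(-1)^sdh^!CC(\cF)$.
\end{proof}

\section{Local acyclicity and Frobenius twists}\label{sec:frob}

\subsection{}\label{ss:valuative}
Up to and including Theorem~\ref{thm:perturb}, we assume that $k$ is algebraically closed and that $\Lambda$ is a finite field with a nontrivial character $\mathbb F_p\to\Lambda^\times$. For a function $\phi$, let $\cL(\phi)$ be the associated Artin--Schreier sheaf. Recall that $\cL(\phi^p)\simeq\cL(\phi)$.

By a \emph{valued field} we mean a pair $(K,R)$, where $K$ is an algebraically closed extension of $k$ and $R\supset k$ is a valuation ring of $K$, of any rank. Let $W$ be a scheme. We use the following results of Hansen and Scholze \cite[Theorems~1.6, 1.7, 2.2 and Proposition~1.8]{HS23}.
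\begin{itemize}
\item[(V1)] Restriction along $j:W_K\to W_R$ is an equivalence from the constructible complexes that are ULA over $R$ to $\Dctf(W_K,\Lambda)$. Its inverse is $j_*$.
\item[(V2)] Universal local acyclicity can be tested after base change to the valuation rings $R$ of rank one with algebraically closed fraction field.
\item[(V3)] The category of constructible complexes on $W_{R'}$, and its subcategory of ULA complexes, commute with filtered colimits of $k$-algebras $R'$.
\end{itemize}
For $\cE\in\Dctf(W_K,\Lambda)$, let $\Psi_R(\cE)$ be the restriction of $j_*\cE$ to the closed fibre. By (V1), it is the closed fibre of any ULA extension of $\cE$.

\begin{lemma}\label{lem:criterion}
Let $\cG\in\Dctf(W,\Lambda)$ and $b:W\to\A^N$, with $N\geq1$. The following conditions are equivalent:
\begin{enumerate}
\item The morphism $b$ is ULA relatively to $\cG$.
\item For every valued field $(K,R)$ and every $\lambda\in K^N\setminus R^N$, we have $\Psi_R(\cG\otimes\cL(\lambda\cdot b))=0$.
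\end{enumerate}
\end{lemma}
\begin{proof}
Let $\lambda$ denote the coordinates on a second copy of $\A^N$, embedded in $\PP^N$. Let $\cH$ be the extension by zero of $\cG\otimes\cL(\lambda\cdot b)$ to $W\times\PP^N$.

Assume (1). The extension by zero of $\cL(\lambda\cdot z)$ to $\A^N_z\times\PP^N$ is ULA over $\PP^N$. For $N=1$ this is \cite[Th\'eor\`eme~2.4.4]{KL85}. The general case reduces to it: on the chart of $\PP^N$ with coordinates $1/\lambda_1$ and $\lambda_i/\lambda_1$, we replace $z_1$ by $z_1+\sum_{i>1}(\lambda_i/\lambda_1)z_i$. By (A2), $\cH$ is ULA over $\PP^N$. A vector $\lambda\in K^N\setminus R^N$ defines a morphism $\Spec R\to\PP^N$ that sends the closed point to infinity. The pullback of $\cH$ is a ULA extension of $\cG\otimes\cL(\lambda\cdot b)$ with zero closed fibre. This proves (2).

Assume (2). We first show that $\cH$ is ULA over $\PP^N$. By (V2), consider a morphism $\Spec R\to\PP^N$ with $R$ of rank one. If its image lies at infinity, the pullback of $\cH$ is zero. If its image lies in $\A^N$, the pullback is ULA, because every constructible complex is ULA over a field \cite[Th.\ finitude, 2.16]{SGA4h}. In the remaining case, the pullback is $j_!(\cG\otimes\cL(\lambda\cdot b))$. By (2) it equals $j_*(\cG\otimes\cL(\lambda\cdot b))$, which is ULA by (V1).

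Put $T=\A^N_z\setminus\{0\}$, and let $\cL'$ be the extension by zero of $\cL(-\lambda\cdot z)$ to $\PP^N\times T$. Zariski locally on $T$, a linear change of the coordinates $\lambda$ turns $\cL'$ into the pullback of a sheaf on $\PP^N$. So $\cL'$ is ULA over $T$. By (A2), the complex $\cH\otimes\cL'$ on $W\times\PP^N\times T$ is ULA over $T$, and so is its proper direct image on $W\times T$. The compactly supported cohomology of $\cL(\lambda\cdot(b-z))$ in the variable $\lambda$ vanishes unless $z=b$. Hence this direct image is $\cG\tw{-N}$, placed on the graph of $b$. Thus $b$ is ULA on $b^{-1}(T)$.

Finally, condition (2) is unchanged if we add a constant $z_0\in k^N$ to $b$, since $\cL(\lambda\cdot z_0)$ is trivial on $W_K$. Therefore $b$ is ULA everywhere.
\end{proof}

For a vector $c=(c_1,\dots,c_N)$ we write $c^q=(c_1^q,\dots,c_N^q)$.

\begin{theorem}\label{thm:perturb}
Let $a,c:W\to\A^N$ be morphisms, and assume that $a$ is ULA relatively to $\cG\in\Dctf(W,\Lambda)$. Then $a+c^q$ is ULA relatively to $\cG$ for every sufficiently large power $q$ of $p$.
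\end{theorem}
\begin{proof}
Suppose that the conclusion fails for all $q$ in an infinite set $I$. For $q\in I$, Lemma~\ref{lem:criterion} gives a valued field $(K_q,R_q)$ and $\lambda_q\in K_q^N\setminus R_q^N$ with $\Psi_{R_q}(\cG\otimes\cL(\lambda_q\cdot(a+c^q)))\neq0$. Write $\lambda_q=\mu_q^{\,q}$ with $\mu_q\in K_q^N$. Since $\lambda_q\cdot c^q=(\mu_q\cdot c)^q$, we have
\begin{equation}\label{eq:nonzero}
\Psi_{R_q}\bigl(\cG\otimes\cL(\lambda_q\cdot a+\mu_q\cdot c)\bigr)\neq0.
\end{equation}

Choose a nonprincipal ultrafilter on $I$. The ultraproduct $(K,R)$ of the $(K_q,R_q)$ is a valued field. Its maximal ideal $\mathfrak m$ is the ultraproduct of the maximal ideals $\mathfrak m_q$. The families $(\lambda_q)$ and $(\mu_q)$ define $\lambda,\mu\in K^N$. We write the valuation multiplicatively, and use the maximum of the absolute values of the coordinates for a vector. Since $|\lambda_q|=|\mu_q|^q>1$, we have
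\[
|\mu|>1,\qquad|\lambda|>|\mu|^i\quad\text{for every integer }i.
\]
Put $\cE=\cG\otimes\cL(\lambda\cdot a+\mu\cdot c)$, and let $\cH=j_*\cE$ be its ULA extension to $W_R$.

We claim that $\cH$ vanishes on the closed fibre. The ring
\[
R'=\{w\in K:\ |w|\leq|\mu|^i\text{ for some }i\}
\]
is a valuation ring containing $R$, so $R'=R_{\mathfrak p}$ for a prime ideal $\mathfrak p$. We have $\mu\in R'^N$ and $\lambda\notin R'^N$. The sheaf $\cL(\mu\cdot c)$ is thus locally constant on $W_{R'}$. Lemma~\ref{lem:criterion} for $a$ gives
\[
\Psi_{R'}(\cE)=\Psi_{R'}(\cG\otimes\cL(\lambda\cdot a))\otimes\cL(\mu\cdot c)=0.
\]
So $\cH$ vanishes on the fibre over $\mathfrak p$. The quotient $R/\mathfrak p$ is a valuation ring with algebraically closed fraction field. The restriction of $\cH$ to $W_{R/\mathfrak p}$ is ULA and has zero generic fibre, so it is zero by (V1). This proves the claim.

Choose a nonzero $w\in R$ with $w\lambda,w\mu\in R^N$. By (V1), $\cH$ is isomorphic to $\cG\otimes\cL(\lambda\cdot a+\mu\cdot c)$ over $R[1/w]$. By (V3), there are a finitely generated $k$-subalgebra $R_0\subset R$, containing $w$ and the coordinates of $w\lambda$ and $w\mu$, and a ULA complex $\cH_0$ on $W_{R_0}$ with the following properties:
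\begin{enumerate}
\item Over $R_0[1/w]$, it is isomorphic to $\cG\otimes\cL(\lambda\cdot a+\mu\cdot c)$.
\item It vanishes over $R_0/(\mathfrak m\cap R_0)$.
\end{enumerate}
As $R_0$ is finitely presented over $k$, the inclusion $R_0\to R$ is induced by $k$-homomorphisms $\iota_q:R_0\to R_q$, defined for all $q$ in a member of the ultrafilter. The ideal $\mathfrak m\cap R_0$ is finitely generated. Hence, for all $q$ in a smaller member of the ultrafilter,
\[
\iota_q(w)\neq0,\quad\iota_q(w\lambda)=\iota_q(w)\lambda_q,\quad\iota_q(w\mu)=\iota_q(w)\mu_q,\quad\iota_q(\mathfrak m\cap R_0)\subset\mathfrak m_q.
\]
For such $q$, the pullback of $\cH_0$ to $W_{R_q}$ is a ULA extension of $\cG\otimes\cL(\lambda_q\cdot a+\mu_q\cdot c)$ with zero closed fibre. This contradicts \eqref{eq:nonzero}.
\end{proof}

\subsection{}\label{ss:twist}
We return to general $k$ and $\Lambda$. For an $S$-scheme $X$, let $X^{(n)}$ be its base change by the $n$-th power of the absolute Frobenius of $S$. The relative Frobenius $F^n_{X/S}:X\to X^{(n)}$ is a finite universal homeomorphism.

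Let $w:X\to X'$ be a finite $S$-morphism between smooth schemes. If $X\to S$ is $SS(\cF)$-transversal, then $X'\to S$ is $SS(w_*\cF)$-transversal. This follows from the inclusion $SS(w_*\cF)\subset w_\circ SS(\cF)$ \cite[Lemma~2.2(ii)]{Bei16}.

\begin{theorem}\label{thm:frob}
Let $h:X\to S$ be a smooth morphism of smooth schemes, and let $\cF\in\Dctf(X,\Lambda)$. Put $\cF_n=F^n_{X/S*}\cF$. The following conditions are equivalent:
\begin{enumerate}
\item The morphism $h$ is ULA relatively to $\cF$.
\item The morphism $X^{(n)}\to S$ is $SS(\cF_n)$-transversal for some $n$.
\item The morphism $X^{(n)}\to S$ is $SS(\cF_n)$-transversal for all sufficiently large $n$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (3) implies (2). Condition (2) implies (1) by the topological invariance of the \'etale site. Assume (1). To prove (3), we may assume that $k$ and $\Lambda$ are as in \S\ref{ss:valuative}. Since $X$ is quasi-compact, we may also assume that $X$ is a chart, with coordinates $x=(x_1,\dots,x_d)$ and $t=(t_1,\dots,t_s)$. Put $q=p^n$. Then $X^{(n)}$ has \'etale coordinates $(y,t)$, where $y$ pulls back to $x^q$ on $X$. Let $H\subset T^*X^{(n)}$ be the subbundle spanned by the $dy_i$. It meets the subbundle spanned by the $dt_j$ only in the zero section. So it suffices to show that $SS(\cF_n)\subset H$ for large $n$.

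Let $\VV$ be the affine space of polynomials $\phi(y,t)$ of degree at most $3$. Let $T\subset S\times\A^d_y\times\VV$ be the open subscheme on which some $\partial\phi/\partial t_j$ does not vanish. The morphism
\[
(\phi(y,t),\,y,\,\phi):T\longrightarrow\A^1\times\A^d\times\VV
\]
is smooth. Put $W=X\times_ST$, and let $a$ be the composition of $W\to T$ with this morphism. By (1) and (A2), $a$ is ULA relatively to the pullback of $\cF$. We apply Theorem~\ref{thm:perturb} with $c=(0,-x,0)$. It shows that, for all large $q$, the morphism
\[
(\phi(y,t),\,y-x^q,\,\phi):W\longrightarrow\A^1\times\A^d\times\VV
\]
is ULA. Fix such a $q$, and take the base change to $\A^1\times\{0\}\times\{\phi\}$ for $\phi\in\VV(k)$. The resulting function is $\phi\circ F^n_{X/S}$. We conclude:
\begin{equation}\label{eq:acyclic}
\text{every $\phi\in\VV(k)$ is ULA relatively to $\cF_n$ on the open set where $d\phi\notin H$.}
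\end{equation}

Suppose that an irreducible component $C$ of $SS(\cF_n)$ is not contained in $H$. By Lemma~\ref{lem:cubic}, some $\phi\in\VV(k)$ has an isolated characteristic point $z$ such that $d\phi(z)$ lies in $C$, but neither in $H$ nor in any other component. The set $SS(\cF_n)$ is the union of the singular supports of the perverse cohomology sheaves of $\cF_n$ \cite[Theorem~1.4(ii)]{Bei16}. So $C$ is a component of $SS(\mathcal P)$ for one such perverse sheaf $\mathcal P$. Its multiplicity in $CC(\mathcal P)$ is positive \cite[Proposition~5.14]{Sai17a}. By \eqref{eq:milnor}, $R\Phi_z(\mathcal P,\phi)\neq0$. The functor $R\Phi[-1]$ is exact for the perverse t-structure \cite[Corollaire~4.6]{Ill94}. Hence $R\Phi(\cF_n,\phi)$ does not vanish on any neighbourhood of $z$. This contradicts \eqref{eq:acyclic}.
\end{proof}

\subsection{}
Consider \eqref{eq:diagram}. Assume (LA), and let $X$ be a closed subscheme of a smooth scheme $M$. We may take $M$ of pure dimension, by multiplying its components with affine spaces. For $n\geq m\geq0$, put
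\[
Y'=Y^{(m)},\qquad X'=M^{(n)}\times_kY',\qquad w=\bigl(F^n_{M/k}|_X,\ F^m_{Y/S}\circ f\bigr):X\longrightarrow X',
\]
where $Y$ is twisted over $S$ and $M$ is twisted over $k$. The morphism $w$ is finite and radicial. Put $Z'=w(Z)$. Since $Z\to Z'$ is a finite universal homeomorphism, $w_*:\CH_s(Z)[1/p]\to\CH_s(Z')[1/p]$ is bijective.

\begin{theorem}\label{thm:LA}
For every sufficiently large $m$, and every $n$ sufficiently large with respect to $m$, the data $Z'\subset X'\to Y'\to S$ and $w_*\cF$ satisfy \textup{(TR)}, and
\[
\cC^Z_{X/Y/S}(\cF)=\tcl\bigl(w_*^{-1}\,cc^{Z'}_{X'/Y'/S}(w_*\cF)\bigr)\quad\text{in }H^0_Z(X,\cK_{X/Y/S}).
\]
If $s=0$, one may take $m=0$.
\end{theorem}
\begin{proof}
Embed $X$ in $M\times_kY$ by the graph of $f$, and extend $\cF$ by zero. The $m$-th relative Frobenius of $M\times_kY$ over $S$ is
\[
F^m_{M/k}\times F^m_{Y/S}:M\times_kY\longrightarrow M^{(m)}\times_kY'.
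\]
Let $\cF'$ be the direct image of $\cF$ under it. By Theorem~\ref{thm:frob}, $M^{(m)}\times_kY'\to S$ is $SS(\cF')$-transversal for large $m$. If $s=0$, this holds for every $m$.

By topological invariance, $\cF'$ is ULA over $Y'$ outside the image of $Z$. The $(n-m)$-th relative Frobenius of $M^{(m)}\times_kY'$ over $Y'$ has target $X'$, and it sends $\cF'$ to $w_*\cF$. We apply Theorem~\ref{thm:frob} again, to the complement of the image of $Z$. It shows that $X'\setminus Z'\to Y'$ is $SS(w_*\cF)$-transversal for large $n$. The morphism $X'\to S$ remains transversal, by \S\ref{ss:twist}. This proves (TR).

The morphism $Y\times_SY\to Y'\times_SY'$ is a universal homeomorphism, and the diagonals correspond under it as sets. So $A(F^m_{Y/S}\circ f)=A(f)$ as kernels. By Lemma~\ref{lem:NA}, we get $\cK_{X/Y'/S}=\cK_{X/Y/S}$ and $\cC^Z_{X/Y'/S}(\cF)=\cC^Z_{X/Y/S}(\cF)$, compatibly with $\tcl$.

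Non-acyclicity classes commute with proper pushforward over $Y'$ \cite[Proposition~1.6]{YZ22}. Together with Theorem~\ref{thm:main}, this gives
\[
w_*\cC^Z_{X/Y'/S}(\cF)=\cC^{Z'}_{X'/Y'/S}(w_*\cF)=\tcl\bigl(cc^{Z'}_{X'/Y'/S}(w_*\cF)\bigr).
\]
Here $w_*:H^0_Z(X,\cK_{X/Y'/S})\to H^0_{Z'}(X',\cK_{X'/Y'/S})$ commutes with $\tcl$. It remains to see that this map is bijective. The pushforward maps $H^i(Z,\cK_{Z/T})\to H^i(Z',\cK_{Z'/T})$ are bijective for $T=S$ and $T=Y'$, since $Z\to Z'$ is a finite universal homeomorphism. The assertion follows by the five lemma.
\end{proof}

\begin{corollary}\label{cor:algebraic}
Let $X$ be a closed subscheme of a smooth scheme, and let $S$ be smooth and connected of dimension $s$.
\begin{enumerate}
\item If $h:X\to S$ is ULA relatively to $\cF$, then $C_{X/S}(\cF)$ lies in $\cl(\CH_s(X)[1/p])$.
\item Under \textup{(LA)}, the class $\cC^Z_{X/Y/S}(\cF)$ lies in $\tcl(\CH_s(Z)[1/p])$.
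\item Assume \textup{(LA)}, with $S=\Spec k$ and $X$ smooth of pure dimension. Then there is a cycle $D$ on $T^*X\times_XZ$, of dimension $\dim X$ and with integer coefficients, such that $\tcl(0_X^!D)=\cC^Z_{X/Y/k}(\cF)$. Here $0_X$ is the zero section of $T^*X$.
\end{enumerate}
\end{corollary}
\begin{proof}
Assertion (2) follows from Theorem~\ref{thm:LA}. For (1), apply (2) with $Y=\A^1_S$, $f=(0,h)$ and $Z=X$. Then $A(f)=L$, so $\cC^X_{X/Y/S}(\cF)=e(C_{X/S}(\cF))$, and $e$ is injective by \eqref{eq:L}.

In (3), the closed points of $Z'$ have perfect residue fields, so $w_*$ is bijective on zero-cycles with integer coefficients. Choose a zero-cycle $\sum n_z[z]$ on $Z$ whose image represents $cc^{Z'}_{X'/Y/k}(w_*\cF)$. Then $D=\sum n_z[T^*_zX]$ has the required property.
\end{proof}

\begin{remark}
The denominators in Theorem~\ref{thm:LA} occur naturally when $s>0$. Let $h:X=\A^1\to S=\A^1$ be given by $x\mapsto x^p$. Then $h_*C_{X/S}(\Lambda)=\cl[S]$ and $h_*[X]=p[S]$, so $C_{X/S}(\Lambda)=p^{-1}\cl[X]$.

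The cycle in Theorem~\ref{thm:LA} is constructed from $M$, $m$ and $n$. The theorem shows that its image under $\tcl$ is independent of these choices. We make no such claim about its rational equivalence class, and we do not treat schemes $X$ that admit no embedding into a smooth scheme.
\end{remark}

\end{document}
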